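\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Dm}{\mathbb{D}}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Nm}{\mathbb{N}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Aphg}{\mathcal{A}_{\mathrm{phg}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ds}{\mathrm{d}^{\mathrm{s}}}
\newcommand{\tr}{\mathrm{tr}_g}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Tensor Decompositions on Asymptotically Hyperbolic Surfaces\\ via a Weighted Cauchy Transform}
\author{Claude}
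\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the tt-potential-conformal decomposition of symmetric $m$-tensor fields on simply connected asymptotically hyperbolic surfaces, a theorem which Eptaminitakis, Monard and Zou proved using the 0-calculus. The proof covers every real Sobolev order, their whole range of weights, and polyhomogeneous fields. On the Poincar\'e disk the decomposition comes from differentiating one explicit kernel, and a general metric is a compact perturbation of this case. In the polyhomogeneous setting, the argument also shows that the transverse traceless part is smooth up to the boundary and that the decomposition creates no logarithms.
\end{abstract}

\section{Introduction}

We consider the splitting of a symmetric tensor field into potential, conformal and transverse traceless (``tt'') parts on an asymptotically hyperbolic (AH) surface. Let $M$ be a compact surface with boundary and $\rho$ a boundary defining function (bdf). A metric $g$ on the interior $M^\circ$ is AH when $\rho^2g$ is the restriction of a smooth metric on $M$ for which $\dd\rho$ has length one along $\partial M$. The geodesic X-ray transform annihilates decaying potential tensors \cite{GGSU19}, so its inversion starts with a choice of representative modulo such tensors. Iterating the splitting provides one.

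On compact manifolds with boundary, the splitting appears in work of Sharafutdinov \cite{Sha07} and Dairbekov--Sharafutdinov \cite{DS11}. Gicquaud \cite{Gic10} treated tensors of order two on AH manifolds. For arbitrary order on simply connected AH surfaces, it is due to Eptaminitakis, Monard and Zou \cite[Theorem 1]{EMZ25}, who base their range characterization and reconstruction results on it. It has since been applied to holography in \cite{Li26}.

The proof in \cite{EMZ25}, the only one we know of in this generality, inverts the second-order operator $\eta_-\eta_+$ formed from the Guillemin--Kazhdan operators \cite{GK80}. It computes the indicial roots, inverts the normal operator, and applies Mazzeo's Fredholm theorem in the 0-calculus \cite{MM87,Maz91}. The range of weights and the boundary expansions then come from the structure of the inverse in the large calculus, together with the mapping theorems for that calculus.

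We keep the reduction in \cite{EMZ25} to the two extreme components of a tensor, and replace all of the analysis that follows it. On the unit disk, the problem is to write a function as $\partial_zu+\rho^{2m-2}h$ with $h$ holomorphic. We solve this first-order equation directly.

\medskip
$\bullet$ For the Poincar\'e metric, $u$ and $h$ are explicit integrals. A single Schur test bounds both of them and produces the range of weights. For any other metric, $h$ solves an equation of the form ``identity plus compact'', which is uniquely solvable because $\rho^{2m-2}$ is positive.

\medskip
$\bullet$ Rotating the disk gives tangential regularity. Boundary expansions then follow by integrating the equation in the normal direction.

\medskip
The tools come from classical function theory. Our kernel is, up to sign, the adjoint of Charpentier's kernel for the minimal solution of the $\bar\partial$-equation \cite{Cha80} (see also \cite{BA82}), and the accompanying reproducing formula is the one used for holomorphic differentials by Bers \cite{Ber66}. The Schur test is that of Forelli--Rudin \cite{FR74}. Correcting an explicit projection by means of a compact operator is an idea of Kerzman--Stein \cite{KS78}; for weighted Bergman projections see \cite{Lig89}, and \cite{Zey11} for a related comparison of radial weights. The use of rotations for boundary regularity goes back to Barrett \cite{Bar82}. Our contribution is to show that these devices suffice for the whole theorem. The estimates we need are proved below. Apart from isothermal coordinates, we assume only textbook analysis: Schur's test, Montel's theorem, the Fredholm alternative, and basic properties of Sobolev spaces and of the Cauchy transform in the plane.

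\section{Statement of the main results}

\subsection{The decomposition on AH surfaces}

Tensor fields are complex-valued sections of $S^m:=S^m({}^0T^*M)$, where ${}^0T^*M$ is the bundle with local frame $\dd y^1/\rho,\dd y^2/\rho$ in coordinates $(y^1,y^2)$. Their regularity is measured by their coefficients in the induced frames. The spaces $\rho^\delta H_0^s$ and $\Aphg^E$ are recalled in Appendix \ref{app}. We write $\ds$ for the symmetrized covariant derivative and $L$ for the symmetric product with $g$. A field of order $m\ge2$ is \emph{tt} if its trace and its divergence $\tr\nabla$ vanish. A trace condition on a one-form is empty. For an index set $E$, put
\begin{equation}\label{eq:G}
G:=E\cup\{(m+j,0):j\in\Nm_0\},\qquad\text{so that}\qquad \inf G=\min\{m,\inf E\}.
\end{equation}

\begin{theorem}\label{thm}
Let $(M^\circ,g)$ be an oriented, simply connected AH surface and let $m\ge2$.
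\begin{enumerate}
\item[(a)] Let $s\in\Rm$ and $|\delta|<m-\frac12$. For every $f\in\rho^\delta H_0^s(M;S^m)$ there are unique
\[
q\in\rho^\delta H_0^{s+1}(M;S^{m-1}),\qquad \lambda\in\rho^\delta H_0^s(M;S^{m-2}),\qquad \tilde f\in\rho^\delta H_0^s(M;S^m),
\]
with $\tr q=0$ and $\tilde f$ tt, such that
\begin{equation}\label{eq:main}
f=\ds q+L\lambda+\tilde f.
\end{equation}
With $C$ independent of $f$, they satisfy
\[
\|q\|_{\rho^\delta H_0^{s+1}}+\|\lambda\|_{\rho^\delta H_0^s}+\|\tilde f\|_{\rho^\delta H_0^s}\le C\|f\|_{\rho^\delta H_0^s}.
\]
\item[(b)] Let $f\in\Aphg^E(M;S^m)$ with $\Re E>1-m$. Then (a) applies for all $s\in\Rm$ and $\frac12-m<\delta<\inf G-\frac12$, and the decomposition does not depend on $(s,\delta)$. The fields $q$, $\lambda$, $\tilde f$ are of class $\Aphg^G$, and in fact $\tilde f\in\rho^mC^\infty(M;S^m)$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1]{EMZ25}. Part (b) is slightly more precise: there, $G$ is only known to satisfy $\Re\zeta\ge\min\{m,\inf E\}$ for $(\zeta,l)\in G$, and $\tilde f$ to have index set $G\cup E$.

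\subsection{A scalar decomposition on the disk}

Let $\Dm=\{|z|\le1\}$, with Lebesgue measure $\dd A$, and write $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$, $b=1-|z|^2$. A compact, oriented, simply connected Riemannian surface with nonempty smooth boundary is conformally diffeomorphic to $\Dm$, up to and including the boundary \cite[Theorem 3.4.16]{PSU23}. Applying this to $(M,\rho^2g)$ and absorbing the conformal factor in $\rho$, we assume from now on that
\[
M=\Dm,\qquad g=\rho^{-2}\,\dd z\,\dd\bar z.
\]
On $\partial\Dm$, the Euclidean lengths of $\dd\rho$ and $\dd b$ are $1$ and $2$. Hence $2\rho/b$ is smooth and positive on $\Dm$ and equals $1$ on $\partial\Dm$. For a fixed integer $m\ge1$, set
\begin{equation}\label{eq:sigma}
\sigma:=(2\rho)^{2m-2}=b^{2m-2}(1+O(b)),\qquad Y^s_\delta:=\rho^{\delta+m-2}H_0^s(\Dm).
\end{equation}
Theorem \ref{thm} will be a restatement of the following result.

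\begin{proposition}\label{prop}
Let $m\ge1$ and $|\delta|<m-\frac12$.
\begin{enumerate}
\item[(a)] For $s\in\Rm$ and $F\in Y^s_\delta$, there is a unique pair $(u,h)$, with $u\in Y^{s+1}_{\delta+1}$, $h$ holomorphic in $\Dm^\circ$ and $\sigma h\in Y^s_\delta$, such that
\begin{equation}\label{eq:scalar}
F=\partial u+\sigma h.
\end{equation}
Moreover, $\|u\|_{Y^{s+1}_{\delta+1}}+\|\sigma h\|_{Y^s_\delta}\le C\|F\|_{Y^s_\delta}$.
\item[(b)] If $F\in\Aphg^{E+m-2}$ and $\delta<\inf E-\frac12$, then $h\in C^\infty(\Dm)$ and $u\in\Aphg^{G+m-1}$.
\end{enumerate}
\end{proposition}

\paragraph{Outline.} After the preliminaries of Section \ref{sec:prelim}, we treat the Poincar\'e metric in Section \ref{sec:model}. The two parts of Proposition \ref{prop} are proved in Sections \ref{sec:a} and \ref{sec:b}, and Theorem \ref{thm} in Section \ref{sec:tensors}. Appendix \ref{app} recalls the function spaces and proves interior regularity.

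\section{Proofs}

\subsection{Preliminaries}\label{sec:prelim}

We abbreviate $Y_\delta=Y_\delta^0$ and give this space the rotation-invariant norm
\[
\|F\|_{Y_\delta}^2=\int_\Dm|F|^2\,b^{2-2m-2\delta}\,\dd A.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:L1}
Y_\delta\subset L^1(\Dm,\dd A)\qquad\text{for }\delta>\tfrac12-m.
\end{equation}
Let $\B_\delta$ be the Bergman space of holomorphic $h$ on $\Dm^\circ$ for which $\|h\|_{\B_\delta}:=\|b^{2m-2}h\|_{Y_\delta}$ is finite. For $\delta<m-\frac12$, the monomials are an orthogonal basis of it, with
\begin{equation}\label{eq:monomials}
\|z^n\|_{\B_\delta}^2=\pi\int_0^1t^n(1-t)^{2m-2-2\delta}\,\dd t\asymp(n+1)^{1+2\delta-2m}.
\end{equation}

The next lemma is interior ellipticity of $\partial$, applied on disks of comparable hyperbolic size. It holds for all weights and serves only to change the Sobolev order. The proof is in Appendix \ref{app:sob}.

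\begin{lemma}\label{lem:local}
Let $a,s,t\in\Rm$.
\begin{enumerate}
\item[(a)] One can write $\Id=\partial Q+R$, where $Q:\rho^aH_0^s\to\rho^{a+1}H_0^{s+1}$ and $R:\rho^aH_0^s\to\rho^aH_0^t$ are bounded and do not depend on $a,s,t$.
\item[(b)] If $v\in\rho^aH_0^t$ and $\partial v\in\rho^{a-1}H_0^s$, then $v\in\rho^aH_0^{s+1}$ and
\[
\|v\|_{\rho^aH_0^{s+1}}\le C\big(\|\partial v\|_{\rho^{a-1}H_0^s}+\|v\|_{\rho^aH_0^t}\big).
\]
By conjugation, the same holds for $\bar\partial$.
\end{enumerate}
\end{lemma}

In particular, for holomorphic $h$ and any $s\in\Rm$,
\begin{equation}\label{eq:holo}
\sigma h\in Y^s_\delta\iff h\in\B_\delta,\qquad\text{with equivalent norms.}
\end{equation}

\subsection{An explicit formula on the Poincar\'e disk}\label{sec:model}

For $F\in L^1(\Dm,\dd A)$, define
\[
SF(z)=\frac1\pi\int_\Dm\Big(\frac{1-|z|^2}{1-z\bar w}\Big)^{2m-1}\frac{F(w)}{\bar z-\bar w}\,\dd A(w),\qquad
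BF(z)=\frac{2m-1}{\pi}\int_\Dm\frac{F(w)}{(1-z\bar w)^{2m}}\,\dd A(w).
\]
The quotient in parentheses equals $1$ at $z=w$, and its $z$-derivative is $(\bar w-\bar z)/(1-z\bar w)^2$. Since $1/(\pi\bar z)$ is a fundamental solution of $\partial$, differentiating the kernel of $S$ gives
\begin{equation}\label{eq:identity}
F=\partial SF+b^{2m-2}BF
\end{equation}
as distributions on $\Dm^\circ$. This is \eqref{eq:scalar} for the Poincar\'e metric $\rho=b/2$. Expanding the kernel of $B$ in powers of $z\bar w$ gives
\[
BF(z)=\sum_{n\ge0}\frac{\int_\Dm F\,\bar w^n\,\dd A}{\int_\Dm b^{2m-2}|w|^{2n}\,\dd A}\,z^n.
\]
Thus $BF$ is holomorphic and, for $h\in\B_\delta$ with $\delta>\frac12-m$,
\begin{equation}\label{eq:B}
B(b^{2m-2}h)=h,\qquad\qquad BF=0\iff\int_\Dm F\,\bar w^n\,\dd A=0\ \text{ for all }n\ge0.
\end{equation}

\begin{lemma}\label{lem:schur}
For $|\delta|<m-\frac12$, the operators $S:Y_\delta\to Y_{\delta+1}$ and $B:Y_\delta\to\B_\delta$ are bounded.
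\end{lemma}

\begin{proof}
Let $\dd\nu=b^{-2}\dd A$ and write $F=b^{\delta+m-2}\phi$, so that $\|F\|_{Y_\delta}=\|\phi\|_{L^2(\nu)}$. The norms of $SF$ and $BF$ are the $L^2(\nu)$ norms of $b^{1-m-\delta}SF$ and $b^{m-\delta}BF$. As $|z-w|\le|1-z\bar w|$, both functions are bounded in modulus by a constant times
\begin{equation}\label{eq:majorant}
\int_\Dm k(z,w)\Big(\frac{b(w)}{b(z)}\Big)^{\delta}|\phi(w)|\,\dd\nu(w),\qquad
k(z,w):=\frac{b(z)^m\,b(w)^m}{|z-w|\,|1-z\bar w|^{2m-1}}.
\end{equation}
We claim that
\begin{equation}\label{eq:FR}
\int_\Dm k(z,w)\,b(w)^a\,\dd\nu(w)\le C\,b(z)^a\qquad\text{for }1-m<a<m.
\end{equation}
Since $k$ is symmetric, the cases $a=\frac12\pm\delta$ are the two hypotheses of Schur's test for \eqref{eq:majorant}, with test function $b^{1/2}$. So the claim implies the lemma.

To prove it, substitute $w=(z-\zeta)/(1-\bar z\zeta)$. This preserves $\nu$, and gives $k(z,w)=b(\zeta)^m/|\zeta|$ and $b(w)=b(z)b(\zeta)|1-\bar z\zeta|^{-2}$. The left side of \eqref{eq:FR} becomes
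\[
b(z)^a\int_0^1(1-r^2)^{m+a-2}\int_{-\pi}^{\pi}|1-|z|re^{i\theta}|^{-2a}\,\dd\theta\,\dd r.
\]
We have $C^{-1}(1-r+|\theta|)\le|1-|z|re^{i\theta}|\le2$, so the inner integral is at most $C(1-r)^{\min\{0,1-2a\}}\log\frac2{1-r}$, uniformly in $z$. The outer integral then converges, because $m-2+\min\{a,1-a\}>-1$.
\end{proof}

\subsection{General metrics: proof of Proposition \ref{prop}(a)}\label{sec:a}

By \eqref{eq:identity}, it suffices to choose $h$ so that $B(F-\sigma h)=0$. The following lemma allows this.

\begin{lemma}\label{lem:T}
For $|\delta|<m-\frac12$, the operator $Th:=B(\sigma h)$ is an isomorphism of $\B_\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:B}, $T=\Id+K$ with $Kh=B\big((\sigma-b^{2m-2})h\big)$. By \eqref{eq:sigma}, multiplication by $\sigma-b^{2m-2}$ is bounded from $\B_\delta$ to $Y_{\delta+1}$. It is compact from $\B_\delta$ to $Y_\delta$: a bounded sequence in $\B_\delta$ has a locally uniformly convergent subsequence, and the region $b<\epsilon$ contributes $O(\epsilon)$ to the norms of the images. So $K$ is compact, and it remains to show that $T$ is injective.

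Suppose $Th=0$. If $\delta<0$, then $h=-Kh\in\B_{\min\{\delta+1,0\}}$ by Lemma \ref{lem:schur}. Repeating this if necessary, we get $h\in\B_0$ in all cases. By \eqref{eq:B}, $\int\sigma h\bar p\,\dd A=0$ for every holomorphic polynomial $p$. Letting $p\to h$ in $\B_0$ gives $\int\sigma|h|^2\,\dd A=0$, so $h=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}(a)]
\emph{Existence.} For $F\in Y_\delta$, set
\begin{equation}\label{eq:solution}
h=T^{-1}BF\in\B_\delta,\qquad u=S(F-\sigma h)\in Y_{\delta+1}.
\end{equation}
These depend boundedly on $F$, and \eqref{eq:identity} applied to $F-\sigma h$ gives \eqref{eq:scalar}. If in addition $F\in Y^s_\delta$, then $\sigma h\in Y_\delta^s$ by \eqref{eq:holo}, and $u\in Y^{s+1}_{\delta+1}$ by Lemma \ref{lem:local}(b). Their norms are bounded by $C(\|F\|_{Y_\delta}+\|F\|_{Y^s_\delta})$. For a general $F\in Y^s_\delta$, write $F=\partial QF+RF$, apply the above to $RF\in Y_\delta\cap Y^s_\delta$, and add $QF$ to $u$. This proves existence and the estimate.

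\emph{Uniqueness.} Suppose $\partial u+\sigma h=0$. Then $h\in\B_\delta$ by \eqref{eq:holo}, so $\partial u\in Y_\delta$, and $u\in Y^1_{\delta+1}$ by Lemma \ref{lem:local}(b). By \eqref{eq:L1}, both $\partial u$ and $u/b$ are integrable. Let $\chi_\epsilon=\chi(b/\epsilon)$, where $\chi$ is smooth, zero on $[0,1]$ and one on $[2,\infty)$. For every $n\ge0$,
\[
\Big|\int_\Dm\chi_\epsilon\,\bar z^n\,\partial u\,\dd A\Big|=\Big|\int_\Dm(\partial\chi_\epsilon)\,\bar z^n\,u\,\dd A\Big|\le C\int_{b\le2\epsilon}\frac{|u|}{b}\,\dd A\longrightarrow0\qquad(\epsilon\to0).
\]
Hence $Th=-B\partial u=0$ by \eqref{eq:B}, and $h=0$. Now $u$ is antiholomorphic, so the mean of $|u|$ over $|z|=r$ is nondecreasing in $r$. As $u/b$ is integrable and $1/b$ is not, $u=0$.
\end{proof}

\subsection{Boundary expansions: proof of Proposition \ref{prop}(b)}\label{sec:b}

Write $z=e^{-x+i\omega}$, so that $x$ is a bdf near $\partial\Dm$. The hypotheses imply $\Re G>1-m$ and $\delta<\inf G-\frac12$. Therefore every element of $\Aphg^{G+m-2}$ lies in $Y_\delta$ together with all of its $\omega$-derivatives. This applies to $F$, and by uniqueness $(u,h)$ is given by \eqref{eq:solution}.

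\paragraph{Step 1: tangential regularity.} Put $v_t(z)=v(e^{it}z)$. Rotations form a strongly continuous unitary group with generator $\partial_\omega$ on each of $Y_\delta$, $Y_{\delta+1}$ and $\B_\delta$. So $t\mapsto v_t$ is smooth with values in one of these spaces exactly when all $\partial_\omega^jv$ belong to it.

Since $B$ commutes with rotations, the equation $Th=BF$ gives
\[
T_t\,h_t=BF_t,\qquad\text{where }T_t\,v:=B(\sigma_tv).
\]
Each $T_t$ is conjugate to $T$ by a rotation, hence invertible on $\B_\delta$. The family $T_t$ is smooth in operator norm, because $\sigma/b^{2m-2}\in C^\infty(\Dm)$. Thus $t\mapsto h_t=T_t^{-1}BF_t$ is smooth. Writing $h=\sum a_nz^n$, we get $\sum n^ja_nz^n\in\B_\delta$ for every $j$. By \eqref{eq:monomials} the $a_n$ decrease faster than any power of $n$, so $h\in C^\infty(\Dm)$.

It follows that $\sigma h\in\rho^{2m-2}C^\infty(\Dm)$, and so
\[
W:=F-\sigma h\in\Aphg^{G+m-2}.
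\]
A change of variables in $u=SW$ gives $u_t=e^{it}S(W_t)$, which is smooth in $t$ with values in $Y_{\delta+1}$. Hence $b^{-1}\partial_\omega^ju\in Y_\delta\subset L^1$ for every $j$. Also $u$ is smooth in $\Dm^\circ$, since $\partial u=W$ is. By Sobolev embedding on the circle,
\begin{equation}\label{eq:vanish}
\int_0^1\|u(x,\cdot)\|_{C^j(\Sm^1)}\,\frac{\dd x}{x}<\infty\qquad\text{for all }j.
\end{equation}

\paragraph{Step 2: integration from the boundary.} We work in $0<x\le1$. As $2z\partial=-\partial_x-i\partial_\omega$, the equation $\partial u=W$ reads
\begin{equation}\label{eq:ode}
\partial_xu=\Lambda u+\varphi,\qquad\Lambda:=-i\partial_\omega,\qquad\varphi:=-2zW\in\Aphg^{G+m-2}.
\end{equation}
By \eqref{eq:vanish} and $\Re(G+m-2)>-1$, the right side is in $L^1((0,1);C^j(\Sm^1))$ for every $j$. So $u(x,\cdot)$ has a limit in $C^j(\Sm^1)$ as $x\to0$, and \eqref{eq:vanish} forces this limit to be zero. Consequently,
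\begin{equation}\label{eq:volterra}
u=J\varphi+\Lambda Ju,\qquad Jv(x,\omega):=\int_0^xv(y,\omega)\,\dd y=x\int_0^1v(\tau x,\omega)\,\dd\tau.
\end{equation}
All $\partial_\omega^ju$ are bounded, and $x\partial_xu=x\Lambda u+x\varphi$ with $x\varphi\in\A^0$. Induction on $k$ then bounds every $(x\partial_x)^k\partial_\omega^ju$, which means that $u\in\A^0$.

The last expression in \eqref{eq:volterra} shows that $J:\A^a\to\A^{a+1}$ for $a>-1$. It also shows that for $\Re\zeta>-1$, $J$ sends $x^\zeta\log^lx$ to $x^{\zeta+1}$ times a polynomial of degree $l$ in $\log x$. Hence $J:\Aphg^{E'}\to\Aphg^{E'+1}$ whenever $\Re E'>-1$. Iterating \eqref{eq:volterra}, we obtain
\[
u=\sum_{k=0}^{N-1}(\Lambda J)^kJ\varphi+(\Lambda J)^Nu\qquad\text{for every }N.
\]
The $k$-th term of the sum belongs to $\Aphg^{G+m-1+k}\subset\Aphg^{G+m-1}\cap\A^k$, and the remainder belongs to $\A^N$. Therefore $u\in\Aphg^{G+m-1}$. \qed

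\subsection{Tensor fields: proof of Theorem \ref{thm}}\label{sec:tensors}

The bundle $S^m$ has the global frame $\rho^{-m}\dd z^j\dd\bar z^{m-j}$, $0\le j\le m$. Call the elements with $0<j<m$ \emph{mixed}. Since $L$ is multiplication by $\rho^{-2}\dd z\,\dd\bar z$, it is a bundle isomorphism from $S^{m-2}$ onto the span of the mixed elements. The trace-free tensors are those with no mixed terms. We may therefore write
\[
f=f_+\dd z^m+\overline{f_-}\,\dd\bar z^m+\text{mixed terms},
\]
and look for $q$ and $\tilde f$ in the form
\[
q=q_+\dd z^{m-1}+\overline{q_-}\,\dd\bar z^{m-1},\qquad\tilde f=h_+\dd z^m+\overline{h_-}\,\dd\bar z^m.
\]
The only nonzero Christoffel symbols are $\Gamma^z_{zz}=-2\rho^{-1}\partial\rho$ and its conjugate, so
\begin{equation}\label{eq:nabla}
\nabla(p\,\dd z^k)=\rho^{-2k}\partial(\rho^{2k}p)\,\dd z\otimes\dd z^k+\bar\partial p\,\dd\bar z\otimes\dd z^k.
\end{equation}
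With $k=m$, this shows that the divergence of $\tilde f$ is $2\rho^2\big(\bar\partial h_+\,\dd z^{m-1}+\overline{\bar\partial h_-}\,\dd\bar z^{m-1}\big)$. Thus $\tilde f$ is tt exactly when $h_\pm$ are holomorphic. With $k=m-1$, it shows that the $\dd z^m$ coefficient of $\ds q$ is $\sigma^{-1}\partial(\sigma q_+)$, and similarly for $\dd\bar z^m$. Hence \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:reduced}
\sigma f_\pm=\partial(\sigma q_\pm)+\sigma h_\pm,\qquad\lambda=L^{-1}(f-\ds q-\tilde f).
\end{equation}
In terms of the frame above, the required regularity of $f_\pm$, $q_\pm$, $h_\pm$ is
\[
\sigma f_\pm\in Y^s_\delta,\qquad\sigma q_\pm\in Y^{s+1}_{\delta+1},\qquad\sigma h_\pm\in Y^s_\delta.
\]
Proposition \ref{prop}(a) gives the existence, uniqueness and bounds for $q$ and $\tilde f$. By \eqref{eq:nabla}, in these frames $\ds$ is a combination of $\rho\partial$, $\rho\bar\partial$ and $1$ with coefficients in $C^\infty(\Dm)$. It therefore maps $\rho^\delta H_0^{s+1}$ to $\rho^\delta H_0^s$ and preserves $\Aphg^G$. The assertions about $\lambda$ now follow from \eqref{eq:reduced}, and (a) is proved.

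For (b), the stated interval of weights is nonempty, and $f\in\rho^\delta H_0^s$ for all such $\delta$ and all $s$. Any two of the resulting decompositions agree, by uniqueness for the smaller weight and the smaller Sobolev order. We have $\sigma f_+\in\Aphg^{E+m-2}$, so Proposition \ref{prop}(b) gives $h_+\in C^\infty(\Dm)$ and $\sigma q_+\in\Aphg^{G+m-1}$, that is, $\rho^{m-1}q_+\in\Aphg^G$. The same holds for $h_-$ and $q_-$ with the conjugate index sets. Hence $q\in\Aphg^G$ and $\tilde f\in\rho^mC^\infty(M;S^m)\subset\Aphg^G$, and then $\lambda\in\Aphg^G$ by \eqref{eq:reduced}. \qed

\begin{remark}
Proposition \ref{prop} includes the case $m=1$, where $\sigma=1$ and $T=\Id$. Since
\[
\dd q_0+\star\dd q_1=\partial(q_0-iq_1)\,\dd z+\bar\partial(q_0+iq_1)\,\dd\bar z,
\]
it also gives the weighted Hodge decomposition of one-forms in \cite{EMZ25}. The iterated-tt representative of that paper is obtained by repeated use of these two decompositions, so it too can be constructed without the 0-calculus.
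\end{remark}

\appendix
\section{Background Material}\label{app}

The spaces below are those of \cite[Appendix A]{EMZ25}. They do not depend on the choice of bdf or collar, and they are modules over $C^\infty(M)$.

\subsection{Polyhomogeneous functions}

An index set is a set $E\subset\Cm\times\Nm_0$ that has finitely many elements $(\zeta,l)$ with $\Re\zeta\le N$ for each $N$, and that contains $(\zeta+j,l')$ whenever $(\zeta,l)\in E$, $j\in\Nm_0$ and $0\le l'\le l$. We write $E+k$ for its translate in $\zeta$ and $\inf E$ for the infimum of $\Re\zeta$ over $E$. The notation $\Re E>a$ means $\inf E>a$.

A function $v\in C^\infty(\Dm^\circ)$ belongs to $\A^a$ if $(x\partial_x)^k\partial_\omega^jv=O(x^a)$ as $x\to0$, for all $j,k$. It belongs to $\Aphg^E$ if there are $v_{\zeta,l}\in C^\infty(\Sm^1)$ such that, near $\partial\Dm$,
\[
v-\sum_{(\zeta,l)\in E,\ \Re\zeta\le N}v_{\zeta,l}(\omega)\,x^\zeta\log^lx\in\A^N\qquad\text{for every }N.
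\]
The space $\Aphg^E$ is preserved by vector fields tangent to $\partial\Dm$. It is contained in $\A^a$ for $a<\inf E$, and hence in $\rho^\delta H_0^s$ for $\delta<\inf E-\frac12$ and all $s$.

\subsection{0-Sobolev spaces and proof of Lemma \ref{lem:local}}\label{app:sob}

For $s\in\Nm_0$, the space $H_0^s$ consists of the $v$ with $\rho^{j+k}\partial^j\bar\partial^kv\in L^2(\rho^{-2}\dd A)$ for $j+k\le s$. It is defined by interpolation for other $s>0$ and by duality for $s<0$.

Take a Whitney covering of $\Dm^\circ$ by disks $D(z_j,r_j)$, with $r_j=(1-|z_j|)/4$, such that the disks $D(z_j,3r_j)$ have bounded overlap. On $D(z_j,3r_j)$ we have $\rho\asymp r_j$. Put $\kappa_j(\zeta)=z_j+r_j\zeta$, and call a family $(\phi_j)$ \emph{admissible} if $(\phi_j\circ\kappa_j)$ is bounded in $C_c^\infty(\{|\zeta|<3\})$. For such a family, the maps
\begin{equation}\label{eq:localize}
v\mapsto\big(r_j^{-a}(\phi_jv)\circ\kappa_j\big)_j,\qquad(v_j)_j\mapsto\sum_jr_j^a\,\phi_j\cdot(v_j\circ\kappa_j^{-1})
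\end{equation}
are bounded from $\rho^aH_0^s$ to $\ell^2(H^s(\Cm))$ and back, for all $a,s\in\Rm$. For $s\in\Nm_0$ this is the Leibniz rule, and other $s>0$ follow by interpolation. The case $s<0$ follows by duality, since the transpose of either map has the form of the other, with $-a$ in place of $a$.

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $\mathcal C$ be convolution with $1/(\pi\bar z)$. On compactly supported distributions, $\partial\mathcal C=\mathcal C\partial=\Id$. Moreover, $\mathcal C$ maps $H^s_{\mathrm{comp}}(\Cm)$ to $H^{s+1}_{\mathrm{loc}}(\Cm)$, its kernel is smooth off the diagonal, and $(\mathcal Cv)\circ\kappa_j=r_j\,\mathcal C(v\circ\kappa_j)$.

Choose an admissible partition of unity $(\chi_j)$ with $\chi_j$ supported in $D(z_j,2r_j)$, and an admissible family $(\psi_j)$ with $\psi_j=1$ on $D(z_j,\frac52r_j)$. The families $(r_j\partial\chi_j)$ and $(r_j\partial\psi_j)$ are admissible as well. Set $Qv=\sum_j\psi_j\,\mathcal C(\chi_jv)$. Then
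\[
Rv:=v-\partial Qv=-\sum_j(\partial\psi_j)\,\mathcal C(\chi_jv),\qquad R'v:=v-Q\partial v=\sum_j\psi_j\,\mathcal C\big((\partial\chi_j)v\big).
\]
By \eqref{eq:localize} and the properties of $\mathcal C$, the operators $Q:\rho^aH_0^s\to\rho^{a+1}H_0^{s+1}$ and $R':\rho^aH_0^s\to\rho^aH_0^{s+1}$ are bounded. After rescaling, the supports of $\partial\psi_j$ and $\chi_j$ are at distance at least $\frac12$, so $R:\rho^aH_0^s\to\rho^aH_0^t$ is bounded for every $t$. This proves (a). For (b), the identity $v=Q\partial v+R'v$ raises the Sobolev order of $v$ from $t$ to $\min\{t+1,s+1\}$, with the corresponding bound. Finitely many repetitions complete the proof.
\end{proof}

\end{document}
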